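\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dR}{d_{\mathrm{RAT}}}
\newcommand{\dL}{d^{\mathcal L}_{\mathrm{RAT}}}
\newcommand{\Op}{\mathcal O}

\begin{document}

\title{Safe manipulation of voting rules:\\ sharp bounds with and without tops-onlyness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The RAT-degree of a voting rule is the smallest number of other voters' reports whose knowledge can enable a manipulation that sometimes helps and never hurts.
With $n$ voters and at least three alternatives, \citet{Yoshimura2026} bounds it by $\lceil n/2\rceil$ for tops-only rules that are anonymous, unanimous, and winner monotonic.
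We remove anonymity and unanimity: a winner monotonic tops-only rule is constant, is dictatorial, or has RAT-degree at most $\lfloor n/2\rfloor+1$.
This bound is attained for every $n\ge3$.
For anonymous winner monotonic rules we give an exact formula and characterize the optimal rules.
We then answer an open question of \citet{Hartman2025}, who ask whether a non-dictatorial rule satisfying participation can have RAT-degree above $\lceil n/2\rceil+1$.
No non-constant tops-only rule does.
With ranked ballots, simple rules reach $n-1$, the largest value that the Gibbard--Satterthwaite theorem allows.
\end{abstract}

\section{Introduction}

By the theorem of \citet{Gibbard1973} and \citet{Satterthwaite1975}, every non-dictatorial rule with at least three possible outcomes can be manipulated by a voter who knows all the other ballots.
A voter who knows only some of them may find that every promising misreport can also backfire.
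Building on the risk-avoiding truthfulness (RAT) of \citet{Bu2023}, \citet{Hartman2025} define the RAT-degree as the number of reports a voter must know before some misreport can become profitable and free of risk.
Strategy-proof rules have degree $n$, and all other rules have degree at most $n-1$.

Existing results suggest a barrier near $n/2$.
\citet{Hartman2025} find that positional rules do not get substantially past it.
They reach $n-1$ with a rule that uses the ballots to select a dictator, but this rule suffers from the no-show paradox.
Their main open problem on voting (Open Question~7.10) asks for a non-dictatorial rule that satisfies participation and has degree above $\lceil n/2\rceil+1$.
\citet[Theorem~1]{Yoshimura2026} proves the bound $\lceil n/2\rceil$ for all anonymous, unanimous, and winner monotonic tops-only rules, on the domain of preferences with a unique top.
We determine which of these assumptions create the barrier.

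Our first main result is that anonymity and unanimity do not.
\citet{Yoshimura2026} shows that they cannot simply be dropped, because dictatorships and constant rules have degree $n$.
We prove that every other winner monotonic tops-only rule has degree at most $\lfloor n/2\rfloor+1$, and that this is best possible (Theorem~\ref{thm:main}).
For odd $n$, the earlier bound thus holds without the two axioms.
For even $n$, giving up anonymity gains exactly one unit.

The proof rests on a simple statistic of the rule, which determines the RAT-degree exactly in the anonymous case (Theorem~\ref{thm:formula}).
This yields the characterization of the rules attaining $\lceil n/2\rceil$ that is left open by \citet{Yoshimura2026}.
They are the rules that respect strict majorities, except that one alternative may have a lower quota (Corollary~\ref{cor:optimal}).

Our second main result is that tops-onlyness does create the barrier.
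Among tops-only rules satisfying participation, the sharp bound is again $\lfloor n/2\rfloor+1$, even when preferences are strict (Theorem~\ref{thm:strict}).
With ranked ballots, any three of anonymity, efficiency, monotonicity, and participation are compatible with degree $n-1$.
All four are compatible with degree $n-1$ for three alternatives, and with degree at least $n-2$ in general (Theorem~\ref{thm:ranked}).
Open Question~7.10 therefore has a positive answer for every $n\ge6$.

The closest work is \citet{Yoshimura2026}, from which we borrow two arguments: the manipulation in Lemma~\ref{lem:manip}, and the switching of reports one at a time to find a pivotal voter.
Reasoning with decisive coalitions is classical in proofs of impossibility theorems.
The idea of creating risk through an arithmetic function of the reports, which we use in Sections~\ref{sec:ranked} and~\ref{sec:indiff}, appears in the volatile priority rules of \citet{Hartman2025} and the modular rule of \citet{Yoshimura2026}.
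Safe manipulations are a case of the dominating manipulations of \citet{Conitzer2011}.
Beyond single-winner voting, \citet{SinayGonen2026} study the RAT-degree of committee elections, and \citet{EliazGonen2026} reach degree $n-1$ in combinatorial auctions.

\section{Preliminaries}

\subsection{Model}

The voters are $N=\{1,\dots,n\}$ with $n\ge2$, and $X$ is a set of $m\ge3$ alternatives, with $m$ finite.
Let $\mathcal R$ be the set of weak orders on $X$ with a unique top, and let $\mathcal L\subset\mathcal R$ be the set of linear orders.
The strict part of a preference $R_i$ is $P_i$.
A \emph{tops-only rule} is a map $f:X^n\to X$, applied to the tops of the reported preferences.
We write $x_S$ for the reports of a coalition $S$ whose members all report $x$.

\subsection{RAT-degree}

Fix a rule and a preference domain.
Suppose that voter $i$ knows the reports of a set $K\subseteq N\setminus\{i\}$.
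A \emph{completion} specifies the reports of the voters outside $K\cup\{i\}$.

\begin{definition}[\citealp{Hartman2025}]
A misreport by $i$ is \emph{profitable} if, at some completion, she strictly prefers its outcome to that of truthful reporting.
It is \emph{harmful} if, at some completion, she strictly prefers the outcome of truthful reporting.
A \emph{safe manipulation} is a misreport that is profitable and not harmful.
The \emph{RAT-degree} is the least $|K|$ for which a safe manipulation exists, for some voter, preference, and known reports.
It is $n$ if no safe manipulation exists.
\end{definition}

We write $\dR$ for the degree on $\mathcal R$ and $\dL$ for the degree on $\mathcal L$.
For a tops-only rule, $\dR(f)\le\dL(f)$.

A safe manipulation remains one when a further report from its profitable completion becomes known.
To prove that the degree exceeds $k$, it is therefore enough to treat $|K|=k$.
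By the Gibbard--Satterthwaite theorem, every onto and non-dictatorial rule has $\dL\le n-1$.

\section{A sharp upper bound}

\subsection{Axioms}

\paragraph{Winner monotonicity:}
If $f(t)=x$, then $f(x,t_{-i})=x$ for every $i\in N$.

\paragraph{Anonymity:}
Permuting the reports does not change the outcome.

\paragraph{Unanimity:}
$f(x_N)=x$ for every $x\in X$.

\medskip
A rule is \emph{dictatorial} if some voter's top is always selected.

\subsection{The upper bound}

\begin{theorem}\label{thm:main}
Let $n\ge3$.
If a tops-only rule $f$ is winner monotonic and is neither constant nor dictatorial, then
\[
\dR(f)\le\left\lfloor\frac n2\right\rfloor+1 .
\]
For every $n\ge3$ and $m\ge3$, equality holds for some unanimous rule in this class.
\end{theorem}

The theorem is a quantitative form of the Gibbard--Satterthwaite theorem for this class.
A rule is either trivially strategy-proof, or it can be safely manipulated with knowledge of a bare majority of the reports.
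No degree strictly between $\lfloor n/2\rfloor+1$ and $n$ occurs.
Winner monotonicity is needed, since the modular rule of \citet{Yoshimura2026} has degree $n-1$.

The bound is attained by familiar rules.
For odd $n$, plurality with a fixed tie-breaking order attains it.
For even $n$, the following variant does.

\begin{example}[Plurality with a casting vote]\label{ex:casting}
Voter~1 has weight $3/2$ and every other voter has weight $1$.
The alternative with the largest total weight wins, and remaining ties are broken by a fixed order.
For even $n\ge4$ this rule has RAT-degree $n/2+1$, which no non-constant anonymous winner monotonic tops-only rule reaches.
\end{example}

\subsection{Anonymous rules}

A coalition $S$ \emph{forces} $x$ if $f(x_S,t_{N\setminus S})=x$ for all $t_{N\setminus S}$.
Let $S_x(t)=\{i:t_i=x\}$.
Call a profile $t$ \emph{contested} if $S_{f(t)}(t)$ does not force $f(t)$.
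Define
\[
\lambda(f)=\max\bigl\{|S_b(t)| : t\text{ is contested and } b\ne f(t)\bigr\},
\]
with $\lambda(f)=0$ if no profile is contested.
This is the largest number of votes with which an alternative can lose to a winner whose supporters do not force it.

\begin{theorem}\label{thm:formula}
If a tops-only rule $f$ is anonymous and winner monotonic, then
\[
\dR(f)=n-\lambda(f).
\]
If $f$ is also non-constant, then $\lambda(f)\ge\lfloor n/2\rfloor$.
\end{theorem}

\begin{example}[Supermajority with a status quo]
Let $n/2+1\le q\le n$.
Select an alternative if it has at least $q$ votes, and select a fixed $z$ if there is no such alternative.
A loser has at most $q-1$ votes.
The profile at which two alternatives other than $z$ receive $q-1$ and $n-q+1$ votes is contested.
Hence the RAT-degree is $n-q+1$.
\end{example}

\begin{corollary}\label{cor:optimal}
An anonymous and winner monotonic tops-only rule has $\dR(f)=\lceil n/2\rceil$ if and only if there are $z\in X$ and an integer $q$ with $1\le q\le\lfloor n/2\rfloor+1$ such that
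\begin{enumerate}
\item[(i)] $z$ wins whenever it has at least $q$ votes, and
\item[(ii)] when $z$ has fewer than $q$ votes, an alternative with more than $n/2$ votes wins.
\end{enumerate}
\end{corollary}

The case $q=\lfloor n/2\rfloor+1$ is the majority criterion, which \citet[Theorem~4]{Yoshimura2026} shows to be sufficient.
Example~2 of that paper, which shows that the criterion is not necessary, is an instance of $q=1$.

\section{Application to participation}

\subsection{Axioms for ranked ballots}

In this section preferences are linear orders.
A \emph{ranked rule} $F$ selects an alternative for every nonempty finite set of voters $M\subset\mathbb N$ and every profile $R\in\mathcal L^M$.
The terms RAT-degree, onto, and dictatorial refer to its restriction to $N$.
We say that $x$ \emph{dominates} $y$ if every voter ranks $x$ above $y$.
The following axioms are imposed on all electorates.

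\paragraph{Anonymity:} The outcome depends only on how many voters submit each ballot.

\paragraph{Efficiency:} The winner is not dominated.

\paragraph{Monotonicity:} Moving the winner up in one ballot, with the other alternatives kept in the same order, does not change the winner.

\paragraph{Participation:} $F(R)\,R_i\,F(R_{-i})$ whenever $i\in M$ and $|M|\ge2$.

\subsection{Tops-only rules}

Theorem~\ref{thm:main}, like the bound of \citet{Yoshimura2026}, allows the manipulator to be indifferent between some alternatives.
The next result does not.

\begin{theorem}\label{thm:strict}
Let $n\ge3$, and let $f$ be a tops-only rule that is neither constant nor dictatorial.
Suppose that either
\begin{enumerate}
\item[(a)] $f$ is the restriction to $N$ of a ranked rule satisfying participation, or
\item[(b)] $f$ is winner monotonic and $m=3$.
\end{enumerate}
Then $\dL(f)\le\lfloor n/2\rfloor+1$.
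The bound is attained in both cases.
\end{theorem}

So no non-constant tops-only rule answers Open Question~7.10 affirmatively.

\subsection{Ranked rules}\label{sec:ranked}

\begin{theorem}\label{thm:ranked}
Let $n\ge2$ and $m\ge3$.
\begin{enumerate}
\item[(i)] Any three of anonymity, efficiency, monotonicity, and participation are satisfied by an onto, non-dictatorial ranked rule with $\dL=n-1$.
\item[(ii)] All four are satisfied by a ranked rule with $\dL=n-1$ if $m=3$, and by a ranked rule with $\dL\ge n-2$ if $m\ge4$.
\end{enumerate}
\end{theorem}

Most of the theorem follows from three simple rules, each of which has degree $n-1$ for all $n\ge2$ at once.
They are variants of classical unanimity procedures; our contribution is their RAT-degree.
Fix an order $x_1,\dots,x_m$ of $X$, and call $z=x_1$ the status quo.
Let $A(R)$ be the set of alternatives that dominate $z$.

\paragraph{Successive unanimity ($F^1$):}
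Start with $z$ as the incumbent.
In round $j=2,\dots,m$, replace the incumbent by $x_j$ if $x_j$ dominates it.
The last incumbent wins.
This rule is anonymous, efficient, and monotonic.
It satisfies participation if $m=3$.

\paragraph{Priority with ratification ($F^2$):}
Select the first element of $A(R)$ in the fixed order, or $z$ if $A(R)$ is empty.
This rule is anonymous and monotonic, and it satisfies participation.

\paragraph{Proposal with ratification ($F^3$):}
Select the element of $A(R)$ that the lowest-numbered voter present ranks highest, or $z$ if $A(R)$ is empty.
This rule is efficient and monotonic, and it satisfies participation.

\medskip
Since $n-1>\lceil n/2\rceil+1$ for $n\ge6$, each of $F^2$ and $F^3$ answers Open Question~7.10.
The reason is that a single unknown voter can reduce the election to a choice between two alternatives, and in such a choice a lie can only hurt.

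The remaining cases of Theorem~\ref{thm:ranked} use two further rules, $F^4$ and $F^5$, defined in Appendix~\ref{app:ranked}.
They satisfy their axioms on all electorates, but they are tuned to the given $n$.
We offer them as existence results and not as practical proposals.

\section{Discussion}

\subsection{The role of indifference}\label{sec:indiff}

One might hope that winner monotonicity suffices on the strict domain for every $m$.
It does not, even together with anonymity and unanimity.

\begin{proposition}\label{prop:indiff}
For every $n\ge2$ there are a finite set $X$ and an anonymous, unanimous, winner monotonic tops-only rule $f$ on $X$ with $\dL(f)=n-1$.
\end{proposition}

Thus Theorem~\ref{thm:main} and the bound of \citet{Yoshimura2026} both fail in general on $\mathcal L$.
An additional assumption, such as (a) or (b) in Theorem~\ref{thm:strict}, is needed there.

\subsection{Remaining questions}

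We do not know whether all four axioms of Theorem~\ref{thm:ranked} are compatible with degree $n-1$ when $m\ge4$.
The best value is either $n-2$ or $n-1$.
Moreover, our ranked rules give one or two voters the power to impose the status quo.
It remains open how large the degree can be under participation when small coalitions have no such power.

\begin{center}
\Large\textbf{Appendix}
\end{center}
\appendix

\section{Omitted Proofs}

\subsection{Two lemmas}

For $K\subseteq N$, let $\Op(t_K)=\{f(t_K,s):s\in X^{N\setminus K}\}$.
If $f$ is winner monotonic, then
\begin{equation}\label{eq:range}
x\in\Op(t_K)\iff f(t_K,x_{N\setminus K})=x .
\end{equation}
Call $t_K$ \emph{critical} if $1<|\Op(t_K)|<m$.
Let $\kappa(f)$ be the least $|K|$ for which some $t_K$ is critical, and let $\kappa(f)=n$ if there is none.

\begin{lemma}[\citealp{Yoshimura2026}, proof of Theorem~1]\label{lem:manip}
If $f$ is winner monotonic, then $\dR(f)\le\kappa(f)$.
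\end{lemma}

\begin{proof}
Let $t_K$ be critical, and take $p\notin\Op(t_K)$.
Since $f(t_K,\cdot)$ is not constant, there are a voter $i\notin K$ and a completion at which the outcome $g(x)$ of her report $x$ is not constant in $x$.
Take $y\ne g(p)$ in the range of $g$.
Then $y\ne p$, and $g(y)=y$ by winner monotonicity.

Let $i$ rank $p$ first and $y$ second, with all other alternatives tied below them.
Reporting $y$ is profitable at the chosen completion.
At any completion, the truthful outcome is not $p$.
If it is $y$, then reporting $y$ also yields $y$.
Otherwise it is among her worst alternatives.
So reporting $y$ is not harmful.
\end{proof}

\begin{lemma}\label{lem:kappa}
If $f$ is winner monotonic, then $\kappa(f)=n-\lambda(f)$.
\end{lemma}

\begin{proof}
Let $t_K$ be critical, take $p\notin\Op(t_K)$, and put $t=(t_K,p_{N\setminus K})$.
Then $a=f(t)\ne p$, so $S_a(t)\subseteq K$.
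If $S_a(t)$ forced $a$, we would have $\Op(t_K)=\{a\}$.
Hence $t$ is contested and $\lambda(f)\ge n-|K|$.
This proves $\kappa(f)\ge n-\lambda(f)$.

For the reverse inequality we may assume $\lambda(f)\ge1$.
Take a contested profile $t$ with winner $a$ and a loser $b$ such that $|S_b(t)|=\lambda(f)$.
Choose a chain
\[
S_b(t)=H_0\subset H_1\subset\dots\subset H_r=N\setminus S_a(t)
\]
that adds one voter at a time, and put $\Op_s=\Op(t_{N\setminus H_s})$.
Every $\Op_s$ contains $a$, and $\Op_r\ne\{a\}$ because $t$ is contested.
Let $s$ be the first index with $\Op_s\ne\{a\}$.

If $s=0$, then $b\notin\Op_0$ by \eqref{eq:range}.
If $s>0$, let $c\ne a$ be the report of the voter in $H_s\setminus H_{s-1}$.
The profile $(t_{N\setminus H_s},c_{H_s})$ agrees with $t$ outside $H_{s-1}$, so its outcome is $a$.
Hence $c\notin\Op_s$ by \eqref{eq:range}.
In both cases $t_{N\setminus H_s}$ is critical, and $|N\setminus H_s|\le n-\lambda(f)$.
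\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of the upper bound]
Let $f$ be winner monotonic and non-constant, and put $u=\lfloor(n-1)/2\rfloor\ge1$.
We show that $\lambda(f)<u$ makes $f$ dictatorial.
The two lemmas then give $\dR(f)\le n-u=\lfloor n/2\rfloor+1$ for every non-dictatorial $f$.
Steps 1 and 2 use only $\lambda(f)<u$ and $1\le u\le n/2$.

\emph{Step 1. Partition $N$ into two or three blocks, two of which have at least $u$ members.
If the blocks report distinct alternatives, then some block forces the alternative it reports.}

One of the two large blocks reports a loser, so the profile is not contested.
Hence the supporters of the winner force it.
This coalition is nonempty because $f$ is not constant, so it is one of the blocks.

Call a coalition \emph{decisive} if it forces every alternative.
Disjoint coalitions cannot force different alternatives.

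\emph{Step 2. Let $u\le|B|\le n-u$.
If $B$ forces some alternative, then $B$ is decisive.
Exactly one of $B$ and $N\setminus B$ is decisive.}

Suppose that $B$ forces $a$.
Given $x\in X$, choose $c\notin\{a,x\}$ and apply Step~1 to $(x_B,c_{N\setminus B})$.
The complement of $B$ cannot force $c$, so $B$ forces $x$.
This proves the first claim.
By Step~1, one of $B$ and $N\setminus B$ forces some alternative, and is therefore decisive.
They cannot both be decisive.

\emph{Step 3. Some voter is a dictator.}

Consider the graph whose vertices are the coalitions of size $u$ or $u+1$, with edges given by inclusion.
It is connected, because any two $u$-sets are linked by exchanges of single voters.
Since $n\in\{2u+1,2u+2\}$, it contains a complementary pair, and Step~2 applies to all its vertices.
It therefore contains both a decisive and a non-decisive coalition.

Some edge thus joins a decisive coalition to a non-decisive one.
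Supersets of decisive coalitions are decisive.
So there are a $u$-set $B$ and a voter $i\notin B$ such that $B\cup\{i\}$ is decisive and $B$ is not.
The set $C=N\setminus(B\cup\{i\})$ has size $u$ or $u+1$ and is not decisive.
By Step~2, neither $B$ nor $C$ forces any alternative.

Given $a\in X$, choose $b,c$ so that $a,b,c$ are distinct.
Step~1 applied to $(a_{\{i\}},b_B,c_C)$ shows that $\{i\}$ forces $a$.
Hence $i$ is a dictator.
\end{proof}

\begin{proof}[Proof of sharpness]
Both plurality rules are unanimous, winner monotonic, and non-dictatorial.
For odd $n$, plurality has degree $\lceil n/2\rceil=\lfloor n/2\rfloor+1$ by \citet[Theorem~4]{Yoshimura2026}, or by Corollary~\ref{cor:optimal}.

Let $n=2h\ge4$, and consider the rule of Example~\ref{ex:casting}.
Fix known reports with $|K|=h$, a voter $i\in H=N\setminus K$ with top $p$, and a misreport $y\ne p$.
Call a completion \emph{pivotal} if reporting $p$ elects $p$ and reporting $y$ does not.
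It suffices to show that either some completion is pivotal or the misreport never changes the outcome.
Note that moving weight from $y$ to $p$ preserves a win of $p$.

If $1\in K$ and the known reports all agree, the outcome is fixed.
Otherwise $H$ elects any alternative that all its members report.
Indeed, either $H$ has weight $h+\frac12$ against $h$, or it has weight $h$ against at most $h-\frac12$ for each rival.

\emph{Case 1: $1\in K$ or $i=1$.}
The other members of $H$ have weight $1$.
Let $j$ be the largest number such that $p$ wins when $j$ of them report $y$ and the rest of $H$, including $i$, reports $p$.
This completion is pivotal.
If $j=h-1$, the misreport elects $y$.
If $j<h-1$, it moves at least as much weight as one more of the others would, so $p$ loses.

\emph{Case 2: $1\in H$ and $i\ne1$.}
Let $H'=H\setminus\{1\}$, and consider
\[
t'=(t_K,p_{\{1\}},y_{H'}),\qquad t''=(t_K,y_{\{1\}},p_{H'}).
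\]
Suppose that $p$ loses at $t'$ or wins at $t''$.
Then, for a suitable report of voter~1, $p$ wins when $H'$ reports $p$ and loses when $H'$ reports $y$.
Switch the members of $H'$ one at a time.
Since they are interchangeable, this gives a pivotal completion for $i$.

It remains to consider the case where $p$ wins at $t'$ and loses at $t''$.
This is impossible for $h\ge3$, since then $|H'|>3/2$.
So let $h=2$, and let $k_p$ and $k_y$ count the known reports of $p$ and $y$.
The win at $t'$ gives $k_p\ge k_y$, and $k_p>k_y$ would make $p$ win at $t''$.
If $k_p=k_y=1$, the completion in which voter~1 reports a third alternative is pivotal.
If $k_p=k_y=0$, the two known reports differ, because $p$ wins at $t'$.
Then voter~1's report always wins, whether $i$ reports $p$ or $y$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:formula} and Corollary \ref{cor:optimal}}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
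By the two lemmas, the formula follows once we show $\dR(f)\ge\kappa(f)$.
Let $|K|<\kappa(f)$, and let $i\notin K$ have top $p$ and misreport $y\ne p$.
If $\Op(t_K)$ is a singleton, the misreport is not profitable.
Otherwise $\Op(t_K)=X$.
By \eqref{eq:range}, the voters outside $K$ elect $p$ when they all report $p$, and elect $y$ when they all report $y$.
As they switch one at a time, some switch changes the outcome from $p$ to another alternative.
By anonymity we may take the switching voter to be $i$, so the misreport is harmful.

Now suppose that $f$ is non-constant and $\lambda(f)<\lfloor n/2\rfloor$.
If $n$ is odd, the proof of Theorem~\ref{thm:main} yields a dictator.
If $n$ is even, Step~2 of that proof with $u=n/2$ shows that exactly one of two complementary halves is decisive.
Both conclusions contradict anonymity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:optimal}]
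A constant rule has degree $n$ and violates (i) or (ii), so let $f$ be non-constant.
By Theorem~\ref{thm:formula}, $\dR(f)=\lceil n/2\rceil$ if and only if $\lambda(f)\le\lfloor n/2\rfloor$.
That is, no alternative with a strict majority loses at a contested profile.

Assume (i) and (ii).
If an alternative with a strict majority loses, then $z$ has at least $q$ votes.
So $z$ wins, its supporters force it, and the profile is not contested.

Conversely, assume $\lambda(f)\le\lfloor n/2\rfloor$.
If strict majorities always win, take any $z$ and $q=\lfloor n/2\rfloor+1$.
Otherwise some alternative $z$ beats a strict majority, and so is forced by fewer than $n/2$ voters.
Let $q$ be the least size of a coalition forcing $z$.
Then $1\le q<n/2$, and (i) holds by anonymity.

If (ii) failed at some profile, its winner $a$ would be forced by its supporters, who number fewer than $n/2$.
The minimality of $q$ gives $a\ne z$.
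By anonymity, two disjoint coalitions would then force $a$ and $z$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strict}}

\begin{proof}
The proof of Theorem~\ref{thm:main} shows that $\kappa(f)\le\lfloor n/2\rfloor+1$.
It therefore suffices to check that $f$ is winner monotonic and that Lemma~\ref{lem:manip} holds with a strict preference.
Under (b), the preference in that lemma is already strict.

Under (a), fix $i$ and ballots of the other voters with tops $t_{-i}$.
Let $w$ be the outcome when $i$ abstains.
Participation for a ballot with top $w$ gives $f(w,t_{-i})=w$.
Participation for a ballot with $x$ first and $w$ second gives $f(x,t_{-i})\in\{x,w\}$.
Hence $f$ is winner monotonic.

In Lemma~\ref{lem:manip}, give $i$ any linear order with $p$ first and $y$ second.
At each completion, truthful reporting cannot yield $p$, so it yields the corresponding $w$.
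Reporting $y$ yields $y$ or $w$.
The misreport is thus still profitable and not harmful.

The two plurality rules extend to all electorates, and an added vote either elects the reported alternative or leaves the winner unchanged.
So they satisfy participation.
They attain the bound because $\dL\ge\dR$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ranked}}\label{app:ranked}

A ballot \emph{approves} $x\ne z$ if it ranks $x$ above $z$, and \emph{opposes} $x$ otherwise.
Throughout, $R_i$ is the manipulator's true preference and $R_i'$ is her misreport.
They approve the sets $S$ and $S'$, respectively.

All five rules below are onto and non-dictatorial.
They select $x$ when every voter ranks $x$ first and, if $x\ne z$, ranks $z$ second.
Under $F^1$, $F^2$, and $F^3$ every voter can impose $z$ by ranking it first, while $F^4$ and $F^5$ are anonymous.
So all five have $\dL\le n-1$, and only the axioms and the lower bounds need proof.

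\paragraph{The rule $F^1$.}
Anonymity is clear.
Each new incumbent dominates all earlier ones.
If $x_j$ dominated the winner, it would be the incumbent after round $j$ (or the initial incumbent, if $j=1$).
The winner would then equal or dominate $x_j$, a contradiction.
So $F^1$ is efficient.
Raising the winner $x_j$ does not affect the rounds before $j$, and it only helps $x_j$ from round $j$ on.
So $F^1$ is monotonic.

Let $m=3$, let $x$ be the winner, and add a voter $i$.
The new winner equals or dominates $z$, so we may assume $xP_iz$.
If $x=x_2$, it still wins.
If $x=x_3$, the new winner is $x_3$ or $x_2$.
In the latter case $x_2$ dominates $z$ in both profiles, so $x_3$ dominated $x_2$ before and no longer does.
Hence $x_2P_ix_3$, and participation holds.

Now let $m$ be arbitrary and $|K|=n-2$.
Suppose that the misreport changes the outcome at some completion.
Let $j$ be the first round after which the incumbents differ, and let $w$ be the incumbent before it.
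Then all other voters rank $x_j$ above $w$, while $R_i$ and $R_i'$ disagree on this pair.
Move $x_{j+1},\dots,x_m$ to the bottom of the unknown voter's ballot.
The rounds up to $j$ are unaffected, and all later challenges fail.
The outcome is now whichever of $w$ and $x_j$ voter $i$ reports higher, so the misreport is harmful.

\paragraph{The rules $F^2$ and $F^3$.}
Raising a winner $x\ne z$ leaves $A(R)$ unchanged and keeps $x$ best in it.
Raising $z$ keeps $A(R)$ empty.
So both rules are monotonic, and $F^2$ is clearly anonymous.
An alternative dominating the winner of $F^3$ would lie in $A(R)$ and be preferred by the proposer, so $F^3$ is efficient.

For participation, let $x$ be the winner and add a voter $i$.
Again we may assume $xP_iz$.
The set $A(R)$ can only shrink, and it still contains $x$.
So $x$ still wins, unless the rule is $F^3$ and $i$ becomes the proposer.
In that case she obtains her best element of a set containing $x$.

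Let $|K|=n-2$, and let $A_0$ be the set of alternatives that no known voter opposes.
Suppose that some $x\in A_0$ lies in the symmetric difference $S\triangle S'$.
Let the unknown voter approve only $x$.
The outcome is whichever of $x$ and $z$ voter $i$ reports higher, so the misreport is harmful.
If there is no such $x$, then $A(R)$ is the same under both reports at every completion.
The misreport then has no effect, unless $i$ is the proposer, for whom truthful reporting is optimal.

\paragraph{A family of rules for $m\ge4$.}
For $x\ne z$, let $o_x(R)$ be the number of ballots opposing $x$.
Let $o(R)=\min_{x\ne z}o_x(R)$, and let $C(R)$ be the set of minimizers.
Compute Borda scores from the ballots restricted to $X\setminus\{z\}$.
The \emph{leader} is the element of $C(R)$ with the highest Borda score, with ties broken by the fixed order.

Let $\beta(R)\in\{0,1\}$ be an anonymous function that equals $0$ when there are fewer than $n$ voters and $1$ when there are more than $n$.
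Its values for exactly $n$ voters will be chosen below.
Select the leader if $o(R)\le\beta(R)$, and select $z$ otherwise.
Every such rule is anonymous.

It is also efficient.
If $z$ wins, then $o(R)\ge1$, so nothing dominates $z$.
If the leader wins, it has fewer opponents than there are voters, so $z$ does not dominate it.
Any other alternative dominating it would have no more opponents and a higher Borda score, which is impossible.

For participation, put $T(x)=-o_x(R)$ for $x\ne z$, and $T(z)=-\beta(R)-\frac12$.
The winner maximizes $T$, and $z$ never ties with another alternative.
Adding a ballot $R_i$ changes $T$ by $0$ on approved alternatives, by $0$ or $-1$ at $z$, and by $-1$ on opposed alternatives.
So if $xP_iy$, then $T(x)-T(y)$ does not decrease.
If the winner changed from $x$ to $y$, the two would therefore tie in $T$ in both profiles, and neither would be $z$.
But the added ballot raises the Borda score of $x$ relative to $y$, so $y$ cannot overtake $x$.

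In what follows, let $G=\mathbb Z/(m-2)!\,\mathbb Z$, which has at least two elements.
For $r\in\{0,1\}$, let $A_r$ be the set of alternatives opposed by exactly $r$ known voters.
A winner other than $z$ always lies in $A_0\cup A_1$.

\paragraph{The rule $F^4$: anonymity, efficiency, participation, and degree $n-1$.}
There are $(m-2)!$ cyclic orders on $X\setminus\{z\}$.
Label them bijectively by $G$, and let the \emph{code} $c(R_j)$ be the label of the cyclic order induced by $R_j$.
With $n$ voters, set
\[
\beta(R)=1\iff\sum_j c(R_j)-|C(R)|=0\ \text{ in }G .
\]
Let $|K|=n-2$, and let $j$ be the unknown voter.
A cyclic order can be started at any alternative.
So $j$ can realize every code while approving nothing, or while approving only a prescribed alternative.
The sets of opponents do not depend on which code she uses.

\emph{Case 1: some $x\in A_0$ lies in $S\triangle S'$.}
Let $j$ approve only $x$.
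Choose her code so that $\beta=0$ under the report of $i$ that opposes $x$.
That report yields $z$ and the other yields $x$, so the misreport is harmful.

In the remaining cases, put $D=S\cap A_0=S'\cap A_0$.

\emph{Case 2: $c(R_i)=c(R_i')$ and $S\cap A_1=S'\cap A_1$.}
At each completion, either $o\ge2$ under both reports, or $o$, $C$, and $\beta$ are the same under both.
On $X\setminus\{z\}$, the order $R_i'$ is obtained from $R_i$ by moving a top segment, possibly empty, to the bottom.
This shifts the Borda scores down by a constant on that segment and up by a constant on the rest.
So if $xP_iy$, the misreport does not raise the score of $x$ relative to $y$.
It is therefore not profitable.

\emph{Case 3: Case 2 fails and $D\ne\emptyset$.}
If the codes of the two reports differ, let $j$ approve nothing.
Then $C=D$ under both reports.
If the codes agree, take $x\in(S\triangle S')\cap A_1$ and let $j$ approve only $x$.
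Then $C=D\cup\{x\}$ under the report approving $x$, and $C=D$ under the other.

In both situations $o=1$ under both reports, and $C\subseteq S$ under the truthful report.
Moreover, $\sum c-|C|$ takes different values in $G$ under the two reports.
Choose $j$'s code so that $\beta=1$ under the truthful report.
Truthful reporting elects an approved alternative and the misreport elects $z$, so the misreport is harmful.

\emph{Case 4: Case 2 fails and $D=\emptyset$.}
If $j$ approves only $x$, every alternative outside $\{x,z\}$ has at least two opponents under both reports.
Suppose first that some $x\in A_1$ lies in $S\triangle S'$.
Let $j$ approve only $x$, with a code that elects $x$ under the report approving it.
The other report yields $z$, so the misreport is harmful.

Otherwise $c(R_i)\ne c(R_i')$.
If $A_0\cup(S\cap A_1)$ is empty, then $z$ always wins under both reports.
If it contains some $x$, let $j$ approve only $x$.
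Then $x$ has exactly one opponent under both reports.
Through $j$'s code we can make $x$ win under either report we choose, and $z$ under the other.
One of these choices shows that the misreport is harmful.

Hence $\dL(F^4)=n-1$.

\paragraph{The rule $F^5$: all four axioms and degree at least $n-2$.}
For each $x\ne z$, label the linear orders on $X\setminus\{x,z\}$ bijectively by $G$.
Let $c_x(R_j)$ be the label of the order induced by $R_j$.
With $n$ voters, set
\[
\beta(R)=0\iff C(R)\text{ is a singleton }\{x\}\text{ and }\sum_j c_x(R_j)\ne0 .
\]

We first check monotonicity.
Raising a winner $x\ne z$ keeps it the leader and does not increase $o$.
If $o$ stays at $1$, then $C$ and the codes $c_x$ are unchanged, and so is $\beta$.
So $x$ still wins.
Now let $z$ be the winner.
Raising it does not decrease any $o_x$, which settles the case where the number of voters is not $n$ and the case $o\ge2$.
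In the remaining case, $o=1$, $C=\{x\}$, and $\beta=0$.
After the change, either $o\ge2$, or $o$, $C$, and the codes are as before.
So $z$ still wins.

For the lower bound we may assume $n\ge3$ and $|K|=n-3$.
Given $x\in A_0\cup A_1$, let both unknown voters oppose every alternative outside $\{x,z\}$, so that only $x$ or $z$ can win.
Each of them is still free to approve or oppose $x$, and to use any code $c_x$.

\emph{Case 1: some $x\in A_0\cup A_1$ lies in $S\triangle S'$.}
Give $x$ exactly one opponent other than $i$.
Choose the codes so that $x$ wins under the report approving it.
The other report yields $z$, so the misreport is harmful.

Otherwise put $Y=A_0\cup(S\cap A_1)$.
Under either report, only elements of $Y$ can have at most one opponent.

\emph{Case 2: $c_x(R_i)\ne c_x(R_i')$ for some $x\in Y$.}
Give $x$ exactly one opponent in total.
Through the codes we can make $x$ win under either report we choose, and $z$ under the other.
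So the misreport is harmful.

\emph{Case 3: $c_x(R_i)=c_x(R_i')$ for all $x\in Y$.}
At each completion, either $o\ge2$ under both reports, or $o$, $C$, and $\beta$ are the same under both.
The outcome can therefore change only from a leader $x\in Y$ to another leader $y\in Y$.
The two reports agree on $X\setminus\{x,z\}$ and on $X\setminus\{y,z\}$.
So they agree on every pair in $X\setminus\{z\}$ except possibly $\{x,y\}$.
Since the leader changes from $x$ to $y$, the misreport must move $y$ above $x$.
Thus $xP_iy$, and the misreport is not profitable.

Hence $\dL(F^5)\ge n-2$.

Part (i) of the theorem follows from $F^1$, $F^2$, $F^3$, and, when $m\ge4$, $F^4$.
Part (ii) follows from $F^1$ when $m=3$ and from $F^5$ when $m\ge4$. \qed

\subsection{Proof of Proposition \ref{prop:indiff}}

\begin{proof}
Let $V$ be a set of $s$ vertices, and put $X=V\times\{0,1,2,3\}$.
We need a tournament on $V$ and maps $\chi_v:X\to\{0,1\}$, $v\in V$, with the following property.
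\begin{quote}
For every $W\subseteq V$ with $|W|\le n$ and all distinct $p,y\in X$, some $v\notin W$ beats every member of $W$ and has $\chi_v(p)\ne\chi_v(y)$.
\end{quote}
As in \citet{Erdos1963}, choose all edges and all values independently and uniformly at random.
The property fails with probability at most $(s+1)^n(4s)^2(1-2^{-n-1})^{s-n}$, which is less than $1$ for large $s$.

Given a profile $t$, let $v$ be the reported vertex that beats all other reported vertices, if there is one.
Otherwise let $v$ be the first vertex, in a fixed order, that beats all reported vertices.
Put $f(t)=(v,e)$, where $e$ is defined as follows.
\begin{itemize}
\item If nobody reports vertex $v$, then $e=0$.
\item If exactly one voter $j$ reports vertex $v$, and her report is $(v,e_j)$ with $e_j\ge2$, then $e\in\{0,1\}$ is the parity of $e_j+\sum_{l\ne j}\chi_v(t_l)$.
\item Otherwise $e$ is the smallest label reported with vertex $v$.
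\end{itemize}
This rule is anonymous and unanimous.
Suppose that a voter switches to the winner $(v,e)$.
Then $v$ is reported and beats all other reported vertices, and $e$ is the smallest label reported with it.
The second clause does not apply to the new profile: either $e\le1$, or at least two voters already reported vertex $v$.
So $f$ is winner monotonic.

Let $|K|=n-2$, and consider a voter with a strict preference, top $p$, and misreport $y\ne p$.
Apply the property to $p$, $y$, and the set $W$ of vertices of $p$, $y$, and the known reports.
Let the unknown voter report $(v,2)$ or $(v,3)$.
At one of these completions the misreport changes the outcome from $(v,0)$ to $(v,1)$, and at the other from $(v,1)$ to $(v,0)$.
One of the two changes is harmful, so $\dL(f)\ge n-1$.
Equality holds because $f$ is onto and non-dictatorial.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bu et al.(2023)]{Bu2023}
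Bu, X., Song, J., and Tao, B. (2023).
On existence of truthful fair cake cutting mechanisms.
\emph{Artificial Intelligence} 319, 103904.

\bibitem[Conitzer et al.(2011)]{Conitzer2011}
Conitzer, V., Walsh, T., and Xia, L. (2011).
Dominating manipulations in voting with partial information.
\emph{Proceedings of the 25th AAAI Conference on Artificial Intelligence}, 638--643.

\bibitem[Eliaz and Gonen(2026)]{EliazGonen2026}
Eliaz, L. and Gonen, R. (2026).
One agent short of truthful: Near-optimal multi-minded combinatorial auctions beyond VCG.
arXiv:2612.35962.

\bibitem[Erd\H{o}s(1963)]{Erdos1963}
Erd\H{o}s, P. (1963).
On a problem in graph theory.
\emph{The Mathematical Gazette} 47, 220--223.

\bibitem[Gibbard(1973)]{Gibbard1973}
Gibbard, A. (1973).
Manipulation of voting schemes: A general result.
\emph{Econometrica} 41, 587--601.

\bibitem[Hartman et al.(2025)]{Hartman2025}
Hartman, E., Segal-Halevi, E., and Tao, B. (2025).
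It's not all black and white: Degree of truthfulness for risk-avoiding agents.
\emph{Proceedings of the 26th ACM Conference on Economics and Computation}, 996--1016.
Numbering follows arXiv:2502.18805.

\bibitem[Satterthwaite(1975)]{Satterthwaite1975}
Satterthwaite, M. A. (1975).
Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions.
\emph{Journal of Economic Theory} 10, 187--217.

\bibitem[Sinay and Gonen(2026)]{SinayGonen2026}
Sinay, D. and Gonen, R. (2026).
Trading proportionality for strategic robustness in multi-winner approval voting.
arXiv:2607.24676.

\bibitem[Yoshimura(2026)]{Yoshimura2026}
Yoshimura, T. (2026).
Safe manipulation of tops-only voting rules.
arXiv:2611.18282.

\end{thebibliography}

\end{document}
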